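\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathrm O}
\newcommand{\RR}{\mathrm R}

\title[Non-amenability of the reflective quotient]{An elementary proof of the non-amenability\\ of the reflective quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meiri proved that if $L$ is an integral lattice of signature $(n,1)$ with $n\ge 92$, then the quotient of $\OO(L)$ by its reflection subgroup contains a non-abelian free group. We give a short elementary proof, valid for $n\ge 63$. A count modulo $3$ produces two cusps of one chamber that lie on no mirror, and the translations at these cusps play ping-pong. The proof uses no mass formula, no genus theory, no special lattice and no computer calculation.
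\end{abstract}

\maketitle

\section{Introduction}

A \emph{lattice} is a free $\Z$-module of finite rank with a non-degenerate integer-valued symmetric bilinear form $x\cdot y$. We write $x^2=x\cdot x$. For a lattice $L$ of signature $(n,1)$, let $\RR(L)$ be the subgroup of $\OO(L)$ generated by all hyperbolic reflections in $\OO(L)$, that is, by all its reflections in vectors of positive norm.

\begin{theorem}
Let $L$ be a lattice of signature $(n,1)$ with $n\ge 63$. Then $\OO(L)$ has a subgroup isomorphic to $\Z^{n-1}*\Z^{n-1}$ that meets $\RR(L)$ trivially. In particular, $\OO(L)/\RR(L)$ contains a non-abelian free group.
\end{theorem}

This covers every quadratic form $q$ of signature $(n,1)$ that takes integral values on $L$: put $x\cdot y=q(x+y)-q(x)-q(y)$. It therefore contains Meiri's theorem \cite[Theorem 1]{Me}, which is the last assertion for $n\ge 92$.

\subsection*{Previous work}
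Vinberg \cite{Vi} proved that $\OO(L)/\RR(L)$ is infinite for $n\ge30$. Meiri's proof follows Vinberg in using the classification of $p$-adic forms, and a one-class theorem for indefinite genera, to split off a rescaled even unimodular lattice. He treats that summand, of signature $(41,1)$, with Siegel's mass formula and King's computer calculation of the mass of the rootless even unimodular lattices of rank $32$.

A second route, noted in Belolipetsky's survey \cite{Be}, is to classify the possible amenable quotients and bound the rank for each type. For the parabolic type, Nikulin \cite[\S1.1]{Ni} states that Vinberg's method, with the Leech lattice and the two even unimodular lattices of rank $16$, bounds the rank by $43$. He expects the sharp bound to be $26$. This route points to a smaller constant than ours, but it needs the same genus theory as well as these special lattices. If one divides only by the reflections in vectors of norm $2$, more precise results are known; see \cite{BKM,GM} and the references there. They concern a larger quotient and do not imply Meiri's theorem.

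\subsection*{What is new}
The contribution is the proof; we do not claim that $63$ is optimal. We work with an arbitrary cusp of the lattice and remove the mirrors through it by repeatedly passing to a neighbouring cusp (Proposition~\ref{step}). The same step then supplies a second cusp of the same chamber. A suitable neighbour exists by a count of polynomials (Lemma~\ref{count}) that handles reflections of all lengths at once. Besides linear algebra and the elementary theory of forms over finite fields, we use only three textbook facts.

\begin{itemize}
\item \emph{Meyer's theorem} \cite[Ch.~IV]{Se}. An indefinite rational quadratic form in at least five variables has a non-trivial rational zero.
\item \emph{Chambers} \cite[Ch.~5]{VS}. The mirrors of a discrete reflection group cut hyperbolic space into chambers, and no non-trivial element of the group preserves a chamber.
\item \emph{Ping-pong.} Let a group act on a set with disjoint non-empty subsets $X,X'$, and let $A,A'$ be infinite subgroups. If every non-trivial element of $A$ maps $X$ into $X'$, and every non-trivial element of $A'$ maps $X'$ into $X$, then $\langle A,A'\rangle=A*A'$.
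\end{itemize}

Several ideas are borrowed. The change of lattice in Lemma~\ref{reduce} is of the type introduced by Watson and used in \cite{Vi,Me}. Lemma~\ref{count} adapts to dual lattices a bound of Regev and Stephens-Davidowitz \cite{RS}, which rests on the polynomial method of Delsarte--Goethals--Seidel and Koornwinder. Our neighbouring cusps are Kneser's $3$-neighbours \cite{Kn} in Lorentzian form. The use of cusps with few mirrors goes back to Conway \cite{Co} and Vinberg \cite{Vi}, and the use of two of them is implicit in Nikulin's remark.

\subsection*{Notation}
We write $L^*$ for the dual lattice. For a prime $p$, let $r_p(L)$ be the rank of the bilinear form on $L/pL$, so that
\[
[L:L\cap pL^*]=p^{r_p(L)}.
\]
In this paper a \emph{cusp} is a vector $e\in L$ with $e^2=0$ and $e\cdot L=\Z$.

\section{Two lemmas}

\begin{lemma}\label{reduce}
It suffices to prove the Theorem when $L$ is even, has a cusp, and satisfies $r_3(L)\ge (n+1)/2$.
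\end{lemma}

\begin{proof}
Consider the $\OO(L)$-invariant lattices of full rank in $L\otimes\Q$, each equipped with a positive rational multiple of the form that is integral on it. Choose one, $M$, with $|\det M|$ minimal. For each prime $p$, the group $M\cap pM^*$ with the form divided by $p$ is another such lattice, of determinant $p^{2r_p(M)-n-1}\det M$. Hence $r_p(M)\ge (n+1)/2$.

Let $N$ consist of the vectors of even norm in $M$. It is $\OO(L)$-invariant and has index at most $2$ in $M$. So $r_p(N)=r_p(M)$ for odd $p$, and $r_2(N)\ge r_2(M)-2$. We have $\RR(L)\subseteq \RR(N)$. Also $\OO(L)$ has finite index in $\OO(N)$, because a multiple of $L$ lies in $N$ and $N$ has finitely many subgroups of each index. Thus if $A*A'$ is a subgroup as in the Theorem for $N$, then $(A\cap \OO(L))*(A'\cap \OO(L))$ is one for $L$.

It remains to find a cusp in $N$. Put $\Delta=2|\det N|$. A symmetric bilinear space is an orthogonal sum of its radical and of non-degenerate lines and planes. Since $r_p(N)\ge6$, each $N/pN$ therefore has a non-degenerate subspace of dimension $6$. By the Chinese remainder theorem there are $x_1,\dots,x_6\in N$ whose Gram determinant is prime to $\Delta$, and in particular non-zero. Adding to $x_1$ a large multiple of a vector of negative norm in $\Delta N$, we may assume $x_1^2<0$. Then $P=N\cap\sum\Q x_i$ has signature $(5,1)$ and determinant prime to $\Delta$. By Meyer's theorem $P$ contains a primitive vector $e$ with $e^2=0$, and $e$ is also primitive in $N$. If $e\cdot N\subseteq p\Z$ for a prime $p$, then $p$ divides both $\det P$ and $\det N$, which is impossible. So $e$ is a cusp.
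\end{proof}

Let $K$ be a positive definite lattice of rank $d$. For $y\in K^*$ let $o(y)$ be the order of $y$ in $K^*/K$. For a positive integer $c$ put
\[
S_c=\{y\in K^*:\ o(y)\,y^2\le c\}.
\]

\begin{lemma}\label{count}
$|S_c|\le\binom{d+2c}{2c}$.
\end{lemma}

\begin{proof}
For $y\in S_c$ the number $m=o(y)\,y^2$ is an integer. Define a polynomial on $K\otimes\R$, of degree $2m\le 2c$, by
\[
P_y(x)=\prod_{i=-m}^{m-1}\bigl(o(y)\,y\cdot x-i\bigr)\qquad(P_0=1).
\]
Then $P_y(y)\ne0$. If $z\in K^*$ satisfies $z\ne y$ and $z^2\le y^2$, then $-y^2\le y\cdot z<y^2$. Since $o(y)\,y\cdot z$ is an integer, $P_y(z)=0$. It follows that the $P_y$ are linearly independent: evaluate a supposed relation at a shortest $z$ for which $P_z$ occurs in it. The polynomials of degree at most $2c$ in $d$ variables form a space of dimension $\binom{d+2c}{2c}$.
\end{proof}

\section{Passing to a neighbouring cusp}

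From now on $L$ is as in Lemma~\ref{reduce} and $n\ge63$. Call $\alpha\in L^*$ a \emph{root} if there is a positive integer $k$ with
\[
k\alpha\in L,\qquad k\alpha^2=2.
\]
The mirrors of $\RR(L)$ are exactly the hyperplanes orthogonal to roots. Indeed, a root gives the reflection $x\mapsto x-(x\cdot\alpha)k\alpha$ of $L$. Conversely, if the reflection in a primitive $v\in L$ with $v^2=2k>0$ preserves $L$, then $v/k$ is a root.

If a root $\alpha$ is orthogonal to a cusp $e$, then all vectors in $\alpha+\Z e$ are roots. Let $\nu(e)$ be the number of roots orthogonal to $e$, counted modulo $\Z e$.

\begin{prop}\label{step}
For every cusp $e$ the number $\nu(e)$ is finite, and there is a cusp $e'$ with $e\cdot e'=-3$ such that
\begin{enumerate}
\item[(a)] $(\alpha\cdot e)(\alpha\cdot e')\ge0$ for every root $\alpha$;
\item[(b)] either $\nu(e')<\nu(e)$ or $\nu(e')=\nu(e)=0$.
\end{enumerate}
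\end{prop}

\begin{proof}
Choose $f\in L$ with $e\cdot f=-1$. Replacing $f$ by $f+\frac12f^2e$, we may assume $f^2=0$. Then
\[
L=\Z e\oplus\Z f\oplus K,\qquad L^*=\Z e\oplus\Z f\oplus K^*,
\]
where $K=L\cap\{e,f\}^\perp$ is even and positive definite, of rank $d=n-1\ge62$, and $r_3(K)=r_3(L)-2\ge d/2-1$. The roots orthogonal to $e$ are the vectors $ae+\mu$ with $a\in\Z$ and $\mu$ a root lying in $K^*$. So $\nu(e)$ is the number of roots in $K^*$, which is finite because roots have norm at most $2$.

If $\nu(e)>0$, fix a root $\mu_0\in K^*$ and let $\phi$ be the linear form $x\mapsto\mu_0\cdot x \bmod 3$ on $K/3K$. By the definition of a root, $\phi$ takes the value $2$, so it is non-zero. If $\nu(e)=0$, let $\phi$ be any non-zero linear form on $K/3K$.

\medskip
\noindent\emph{Step 1. There is $\lambda\in K$ such that}
\begin{enumerate}
\item[(i)] $\lambda^2\equiv0\pmod 3$ and $\phi(\lambda)\ne0$;
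\item[(ii)] $\lambda\not\equiv \pm o(y)\,y\pmod{3K}$ for all $y\in S_{18}$;
\item[(iii)] $\lambda\not\equiv \pm y\pmod{3K^*}$ for all $y\in S_6$.
\end{enumerate}

The form on $\ker\phi$ has rank at least $r_3(K)-2\ge3$, so $\ker\phi$ contains a hyperbolic plane $H$. Write $K/3K=H\oplus H^\perp$. Two thirds of the vectors $z\in H^\perp$ have $\phi(z)\ne0$. For each of them, at least two of the nine vectors $h\in H$ have $h^2=-z^2$. So (i) holds for a proportion at least $4/27$ of $K/3K$.

Since $S_c=-S_c$, the signs in (ii) and (iii) can be ignored when counting. Each $y$ then excludes one coset of $3K$ in (ii), or at most one coset of $K\cap 3K^*$ in (iii). By Lemma~\ref{count}, the excluded proportion is at most
\[
\binom{d+36}{36}3^{-d}+\binom{d+12}{12}3^{1-d/2}.
\]
Both terms decrease for $d\ge62$. At $d=62$ the first is at most $3^{36}/2^{62}<0.033$, because $\binom{98}{36}2^{62}\le(1+2)^{98}$. The second is less than $0.11$, because $\binom{74}{12}<2.2\cdot10^{13}$ and $3^{30}>2\cdot10^{14}$. As $0.143<4/27$, the vector $\lambda$ exists.

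Since $K$ is even, (i) shows that $6$ divides $\lambda^2$. Put
\[
e'=\tfrac16\lambda^2\,e+3f+\lambda\in L .
\]
Then $e'^2=0$ and $e\cdot e'=-3$. Taking $y=0$ in (iii) gives $e'\cdot K\not\subseteq3\Z$. So $e'$ is a cusp.

\medskip
\noindent\emph{Step 2. If $\alpha$ is a root and $m=(\alpha\cdot e)(\alpha\cdot e')\le0$, then $3$ divides $\alpha\cdot e$.}

Write $\alpha=ae+jf+\mu$ with $a,j\in\Z$ and $\mu\in K^*$, and let $k=2/\alpha^2$. Thus $j=-\alpha\cdot e$ and $k\mu\in K$. We have
\begin{equation}\label{one}
je'-3\alpha=be+y,\qquad\text{where } b\in\Z \text{ and } y=j\lambda-3\mu\in K^* .
\end{equation}
Taking norms gives
\begin{equation}\label{two}
y^2=\frac{18}{k}+6m\le\frac{18}{k}.
\end{equation}
Suppose that $3\nmid j$. If $3\nmid k$, then $ky=kj\lambda-3k\mu$ lies in $K$ and is congruent to $\pm\lambda$ modulo $3K$. So $o(y)$ divides $k$, we have $y\in S_{18}$, and $o(y)\,y\equiv\pm ky\equiv\pm\lambda\pmod{3K}$. This contradicts (ii). If $3\mid k$, then $\frac k3y=\frac k3j\lambda-k\mu$ lies in $K$, so $y\in S_6$. As $y\equiv\pm\lambda\pmod{3K^*}$, this contradicts (iii). Hence $3\mid j$.

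\medskip
\noindent\emph{Step 3. Proof of} (a).
Suppose that $m<0$, in the notation of Step 2. Since $3\mid j$ and $j\mid m$, we have $m\le-3$. Then \eqref{two} forces $y=0$ and $m=-3$, so $j=\pm3$ and $\alpha\cdot e'=\pm1$. Pairing \eqref{one} with $e'$ gives $b=\pm1$. Now \eqref{one} says that $e\in3L^*$, contradicting $e\cdot L=\Z$.

\medskip
\noindent\emph{Step 4. Proof of} (b).
By Step 2, any root orthogonal to $e'$ can be made orthogonal to $e$ as well by adding an integer multiple of $e'$. It then has the form $ae+\mu$, where $\mu$ is a root in $K^*$ and $\mu\cdot\lambda=3a$. So $\nu(e')$ is at most the number of roots $\mu\in K^*$ with $3\mid\mu\cdot\lambda$. If $\nu(e)=0$ there are none. If $\nu(e)>0$, condition (i) excludes $\mu_0$, so $\nu(e')<\nu(e)$.
\end{proof}

\section{Proof of the Theorem}

Choose a cusp $e$ with $\nu(e)$ minimal, and let $e'$ be given by Proposition~\ref{step}. By (b), $\nu(e)=\nu(e')=0$. Together with (a), this gives
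\[
(\alpha\cdot e)(\alpha\cdot e')>0\qquad\text{for every root }\alpha .
\]
Let $C$ be the component of $\{x\in L\otimes\R: x^2<0\}$ that contains $e+e'$. Its rays form hyperbolic $n$-space, and its closure contains $e$ and $e'$. The set
\[
D=\{x\in C:\ (\alpha\cdot x)(\alpha\cdot e)>0\text{ for every root }\alpha\}
\]
is the chamber containing $e+e'$, and it is unchanged if $e$ is replaced by $e'$ in its definition. So every element of $\OO(L)$ that fixes $e$ or $e'$ preserves $D$. Hence \emph{the group generated by the stabilizers of $e$ and $e'$ meets $\RR(L)$ trivially.} It remains to find $\Z^{n-1}*\Z^{n-1}$ in this group.

Let $\Lambda=L\cap\{e,e'\}^\perp$, an even positive definite lattice of rank $n-1$. It contains no root, so every non-zero $u\in\Lambda$ has length $|u|\ge2$. For $u\in\Lambda$ consider the Eichler transvection
\[
T_u(x)=x+(x\cdot e)\,u-\bigl(x\cdot u+\tfrac12u^2\,(x\cdot e)\bigr)e .
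\]
Direct expansion shows that $T_u$ lies in $\OO(L)$, fixes $e$, and satisfies $T_uT_v=T_{u+v}$. Define $T'_u$ in the same way with $e'$ in place of $e$.

The isotropic vectors of $L\otimes\R$ are the vectors $x=se+te'+z$ with $z\in\Lambda\otimes\R$ and $z^2=6st$. Let $X$ be the set of those with $|s|<|t|$, and $X'$ the set of those with $|s|>|t|$. These sets are disjoint and contain $e'$ and $e$ respectively. The map $T_u$ leaves $t$ unchanged and replaces $z$ by $z-3tu$. If $x\in X$ and $u\ne0$, then $|z|<\sqrt6\,|t|$, and so
\[
|z-3tu|>(6-\sqrt6)\,|t|>\sqrt6\,|t| .
\]
Thus $T_u(X)\subseteq X'$, and symmetrically $T'_u(X')\subseteq X$, for all $u\neq0$. By ping-pong, the $T_u$ and $T'_u$ generate $\Lambda*\Lambda\cong\Z^{n-1}*\Z^{n-1}$. \qed

\end{document}
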